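# The nuclear parton distributions improved by diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract:** In this paper we show that at small $x$ the growth of the nuclear gluon distribution is fixed by the non-diffractive part of the structure function. From the leading logarithmic JIMWLK evolution we derive $\partial\, xG/\partial\ln(1/x)=(3N_c/\sum_f e_f^2)\,(F_2-F_2^D)$, up to a power correction which we bound. The relation holds to all orders in $\alpha_s\ln(1/x)$ and in multiple scattering, at finite $N_c$, without a model of the nucleus. It contains the Glauber-Mueller formula as a limit and gives a parameter-free connection between the ratios $xG_A/xG_N$ and $F_2^A/F_2^N$. Consequences for the global analyses and for $eA$ colliders are discussed.

## 1 Introduction

The gluon distribution of a heavy nucleus at small Bjorken $x$ sets the initial conditions of the collisions at RHIC and LHC, and it is the quantity on which high density effects should act first. The LHC data have established that it is shadowed [1]. The origin of this shadowing, and its relation to the shadowing of quarks, are among the main questions for the Electron-Ion Collider (EIC).

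Ayala Filho and Gonçalves [2] included the high density effects in the EKS parameterization [3] by exchanging its double logarithmic (DLA) term for the Glauber-Mueller formula [4]. They found that the nuclear ratios keep falling at small $x$ instead of saturating, and that the gluon ratio drops far below that of $F_2$. Their construction rests on the DLA, on independent rescatterings and on a Gaussian nuclear profile. It does not guarantee a positive result, and it violates the momentum sum rule by up to 5%.

The subject has since developed along three lines.

- The global analyses [5] fit the gluon and sea quark modifications as independent functions. Recombination corrections to their evolution have been studied at the first nonlinear order, with the size of the target as a parameter [6].
- The leading twist approach [7] obtains shadowing from diffraction on the nucleon. It is model independent for double scattering, while the higher rescatterings are modeled. The absorptive corrections of Ref. [8] are likewise of lowest order.
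- The Balitsky-Kovchegov (BK) and JIMWLK equations [9] sum all rescatterings, but their predictions depend on a modeled initial condition. Much of their effect on $F_2$ can be absorbed by refitting the input of the linear evolution [10].

In this paper we derive a relation that is valid to all orders in the density and is independent of the initial condition, apart from a mild bound at small dipole sizes. It expresses the $x$ slope of the gluon distribution through the inclusive and diffractive structure functions of the same target. It therefore ties the quark input to the gluon input, and cannot be absorbed by refitting them.

Several ingredients are known. Inclusive and diffractive parton distributions were written in terms of the same Wilson lines in Refs. [11,12], and the lowest order matching to collinear factorization was completed in Ref. [13]. The gluon distribution was expressed through the adjoint dipole by Mueller [4], and the color identity relating the adjoint and fundamental dipoles is standard [12,14]. Together these suggest our relation in the DLA. They do not establish it, because at large $Q^2$ the terms dropped in the DLA are larger than the diffractive term itself. To our knowledge, the relation with the full leading logarithmic kernel, the bound on its remainder and its consequences for the nuclear ratios are new.

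The paper is organized as follows. In Sec. 2 we rewrite the evolution equation in terms of the inelastic dipole cross section and bound the remainder. In Sec. 3 we obtain the improved distributions and analyze the nuclear ratios. Sec. 4 contains our conclusions.

## 2 The High Density Effects and Diffraction in DIS

In the target rest frame the virtual photon turns into a $q\bar q$ pair, which crosses the target at fixed transverse positions. A quark at $\vec x_i$ acquires a Wilson line $V_i\in SU(N_c)$, and the dipole amplitudes are

$$S_{ij}=\frac1{N_c}\,{\rm tr}\,V_iV_j^\dagger,\qquad T_{ij}=1-S_{ij}=T_{ji}^*,\qquad r_{ij}=|\vec x_i-\vec x_j|. \tag{1}$$

The target is arbitrary and unpolarized, and $\langle\dots\rangle$ denotes the average over its fields at rapidity $Y=\ln(x_0/x)$. We write $\|O\|^2=\int d^2b\,\langle|O|^2\rangle$, where $\vec b$ translates all the points together. The total, diffractive and inelastic cross sections of a dipole of size $r=r_{12}$ are

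$$\sigma=2\int d^2b\,{\rm Re}\langle T_{12}\rangle,\qquad \sigma_D=\|T_{12}\|^2,\qquad \sigma_{in}=\sigma-\sigma_D=\int d^2b\,\langle1-|S_{12}|^2\rangle\ge0. \tag{2}$$

As usual, we take $\sigma=O(r^{2-\eta})$ at small $r$ and $\sigma=O(r^\eta)$ at large $r$, for every $\eta>0$.

For massless quarks the structure function is [15]

$$F_2=\frac{N_ce_\Sigma^2Q^2}{8\pi^4}\int d^2r\int_0^1dz\,\Big\{(z^2+\bar z^2)\,\epsilon^2K_1^2(\epsilon r)+4Q^2z^2\bar z^2K_0^2(\epsilon r)\Big\}\,\sigma(r), \tag{3}$$

where $e_\Sigma^2=\sum_fe_f^2$, $\bar z=1-z$ and $\epsilon^2=z\bar zQ^2$. The second term is $F_L$. Replacing $\sigma$ by $\sigma_D$ gives $F_2^D$, and replacing it by $\sigma_{in}$ gives $F_2^{in}=F_2-F_2^D\ge0$.

Thus $F_2^D$ describes the events in which the $q\bar q$ pair leaves as a color singlet, summed over its mass, the momentum transfer and all final states of the target. It is the low mass component of diffraction, and does not include the $q\bar qg$ states.

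It is convenient to use the Mellin transform $\tilde\sigma(\gamma)=\int_0^\infty dr^2\,r^{2\gamma-4}\sigma(r)$, which converges for $0<{\rm Re}\,\gamma<1$. The $r$ integral in (3) is done with

$$\int_0^\infty dv\,v^{s-1}K_\nu^2(v)=2^{s-3}\,\frac{\Gamma^2(s/2)\,\Gamma(s/2+\nu)\,\Gamma(s/2-\nu)}{\Gamma(s)},$$

and the $z$ integral gives Beta functions. The result is

$$F_2=\int\frac{d\gamma}{2\pi i}\,Q^{2\gamma}H(\gamma)\,\tilde\sigma(\gamma),\qquad H=\frac{N_ce_\Sigma^2}{4\pi^3}\,\frac{2+3\gamma-3\gamma^2}{\gamma(1-\gamma)}\,\frac{4^{1-\gamma}\,\Gamma^4(2-\gamma)\,\Gamma^2(1+\gamma)}{\Gamma(4-2\gamma)\,\Gamma(2+2\gamma)}. \tag{4}$$

For $F_L$ the factor $2+3\gamma-3\gamma^2$ is replaced by $2\gamma(1-\gamma)$. The function $\gamma H$ is analytic for $|{\rm Re}\,\gamma|<1$, decreases exponentially with $|{\rm Im}\,\gamma|$, and equals $N_ce_\Sigma^2/3\pi^3$ at $\gamma=0$.

We will need one elementary estimate. Let $h(\gamma)$ be analytic and exponentially decreasing in a strip $-a\le{\rm Re}\,\gamma\le a'$, with $a,a'>0$. Using $h$ in place of $H$ in (4) defines the functional

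$$h[f]=\int \frac{dr^2}{r^4}\,w(r^2Q^2)f(r),\qquad w(u)=\int\frac{d\gamma}{2\pi i}\,u^\gamma h(\gamma).$$

Moving the contour to either edge of the strip gives $|w|\le{\rm const}\cdot\min(u^{a'},u^{-a})$. Hence, for $0<\delta<a$,

$$|f(r)|\le Mr^{2+2\delta}\quad\Longrightarrow\quad|h[f]|\le{\rm const}\cdot M\,Q^{-2\delta}. \tag{5}$$

The $x$ dependence is governed by the JIMWLK evolution, which we take at leading logarithmic accuracy with fixed $\bar\alpha_s=\alpha_sN_c/\pi$. We use two of its equations, both exact in $N_c$:

$$\partial_Y\langle T_{12}\rangle=\frac{\bar\alpha_s}{2\pi}\int d^2x_3\,K\,\langle\Delta\rangle, \tag{6}$$

$$\partial_Y\langle|T_{12}|^2\rangle=\frac{\bar\alpha_s}{2\pi}\int d^2x_3\,K\,\Big\langle2\,{\rm Re}(T_{12}^*\Delta)+\frac{{\rm tr}\,ZZ^\dagger}{N_c^3}\Big\rangle. \tag{7}$$

Here $K=r_{12}^2/(r_{13}^2r_{23}^2)$ and

$$\Delta=S_{12}-S_{13}S_{32}=T_{13}+T_{32}-T_{12}-T_{13}T_{32},\qquad Z=V_1V_2^\dagger-V_3V_2^\dagger V_1V_3^\dagger.$$

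These follow from Eqs. (2.10) and (2.12) of Ref. [16], with the two dipoles of the latter placed on top of each other. Its quadrupole and sextupole terms then combine into ${\rm tr}\,ZZ^\dagger$.

The nonlinear term of (6) can be written as

$$2\,{\rm Re}\,T_{13}T_{32}=|T_{13}|^2+|T_{23}|^2-|T_{13}-T_{23}|^2.$$

Inserting this in (6) and integrating over $\vec b$, we find without approximation

$$\partial_Y\sigma=\bar\alpha_s\,{\cal K}\sigma_{in}+\bar\alpha_sE,\qquad E(r)=\int\frac{d^2x_3}{2\pi}\,K\,\Big[\|T_{13}-T_{23}\|^2-\|T_{12}\|^2\Big]. \tag{8}$$

The operator

$${\cal K}f=\int\frac{d^2x_3}{2\pi}\,K\,[f(r_{13})+f(r_{23})-f(r_{12})]$$

is the BFKL kernel. It multiplies the Mellin transform by $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Therefore, apart from $E$, the whole effect of the high density is that the linear kernel acts on the inelastic cross section instead of the total one.

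We now show that $E$ is of higher twist. Suppose that, for some $0<\delta<1$ and all $r$,

$$\sigma_D(r)\le M\,r^{2p},\qquad p=1+\delta. \tag{9}$$

We verify below that this needs to be required only at $x=x_0$. By (5) with $h=\gamma H$, it implies that $\partial F_2^D/\partial\ln Q^2=O(MQ^{-2\delta})$, so that $q\bar q$ diffraction obeys Bjorken scaling.

Writing $V_3^\dagger=V_2^\dagger+(V_3-V_2)^\dagger$ in $T_{13}-T_{23}={\rm tr}[(V_2-V_1)V_3^\dagger]/N_c$ gives

$$T_{13}=T_{12}+T_{23}+X,\qquad X=\frac1{N_c}{\rm tr}\,(V_2-V_1)(V_3-V_2)^\dagger. \tag{10}$$

Unitarity of the Wilson lines gives ${\rm tr}\,(V_i-V_j)(V_i-V_j)^\dagger=2N_c\,{\rm Re}\,T_{ij}$. The Schwarz inequality then yields $|X|^2\le4|T_{12}||T_{23}|$, and a second application yields $\|X\|^2\le4\|T_{12}\|\,\|T_{23}\|$.

By (10), the bracket in (8) is bounded in modulus by $\|X\|^2+2\|T_{12}\|\,\|X\|$. The bracket is symmetric under $1\leftrightarrow2$, so we may replace $r_{23}$ by $\rho=\min(r_{13},r_{23})$ in this bound. With (9), it is then at most

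$$4M\,(r^p\rho^p+r^{3p/2}\rho^{p/2}).$$

The larger of $r_{13}$ and $r_{23}$ is at least $\max(\rho,r/2)$. Hence, for $0<a<2$,

$$\int\frac{d^2x_3}{2\pi}\,K\rho^a\le2r^2\int_0^\infty\frac{d\rho\;\rho^{a-1}}{\max(\rho,r/2)^2}=I(a)\,r^a,\qquad I(a)=\frac{2^{4-a}}{a(2-a)}. \tag{11}$$

We conclude that

$$|E(r)|\le4\,[I(p)+I(p/2)]\,M\,r^{2+2\delta}. \tag{12}$$

No factorization of the averages and no expansion in the density has been used.

The same estimates show that the evolution preserves (9). From (10) we have $\Delta=T_{23}+X+S_{13}T_{32}$. Since $|S_{13}|\le1$, and $\Delta\to\Delta^*$ under $1\leftrightarrow2$,

$$\|\Delta\|\le2\sqrt M\,(\rho^p+r^{p/2}\rho^{p/2}).$$

Moreover, $Z=W-BWB^\dagger$, where $W=V_1V_2^\dagger$ and $B=V_3V_i^\dagger$ with either $i=1$ or $i=2$. Thus $ZB=[W-1,B-1]$, and ${\rm tr}\,ZZ^\dagger\le16N_c^2\,|T_{12}||T_{i3}|$.

Let $M(Y)$ be the smallest constant allowed in (9). Eqs. (7) and (11) give

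$$\partial_Y\sigma_D\le k\bar\alpha_sM(Y)\,r^{2p},\qquad k=(4+16/N_c)\,I(p)+4I(p/2),$$

and Gronwall's inequality implies

$$M(Y)\le M(0)\,e^{k\bar\alpha_sY}. \tag{13}$$

To see that $M(Y)$ is finite in the first place, one repeats the estimate with $r^p+\varepsilon r^{1/2}$ in place of $r^p$. The corresponding constant is finite because $\sigma_D\le\sigma$, and its growth rate is bounded independently of $\varepsilon$, so that we may let $\varepsilon\to0$.

Finally, the usual nuclear initial condition satisfies (9). For the Gaussian fields which underlie the Glauber-Mueller formula [4,17], and $N_c=3$,

$$\sigma=2\int d^2b\,(1-e^{-\kappa}),\qquad\sigma_{in}=\frac89\int d^2b\,(1-e^{-9\kappa/4}). \tag{14}$$

Here $\kappa$ is one half of the dipole-nucleon cross section times the nuclear thickness. The difference of the two integrands is at most $\min(5\kappa^2/4,\,2\kappa)$. Since $\kappa\propto r^2$ up to logarithms, (9) holds for every $\delta<1$.

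## 3 The improved nuclear parton distributions

Beyond the DLA the gluon distribution requires a factorization scheme. Following the idea of Catani [18], we fix the scheme through the scaling violation of $F_2$, and define

$$xG(x,Q^2)=\frac{3\pi}{\alpha_se_\Sigma^2}\int\frac{d\gamma}{2\pi i}\,Q^{2\gamma}\,\frac{H(\gamma)}{\chi(\gamma)}\,\tilde\sigma(\gamma),\qquad0<{\rm Re}\,\gamma<\tfrac12. \tag{15}$$

This definition makes no reference to diffraction. When $\sigma/r^2$ varies slowly, it reduces to the standard relation $\sigma=(\pi^2\alpha_s/N_c)\,r^2\,xG$.

The function $H/\chi$ is analytic in the whole strip $-\frac12\le{\rm Re}\,\gamma<\frac12$, because $\gamma\chi$ has no zero there. Indeed, for $\gamma=a+i\nu$,

$${\rm Im}\,\chi=-\nu\sum_{n\ge0}\left[\frac1{(n+a)^2+\nu^2}-\frac1{(n+1-a)^2+\nu^2}\right],$$

and every bracket is positive, which excludes zeros with $\nu\ne0$. On the real axis we use

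$$\gamma\chi(\gamma)=1+\gamma\int_0^\infty ds\,\frac{e^{\gamma s}+e^{-\gamma s}-2}{e^s-1}=1+2\zeta(3)\gamma^3+\dots \tag{16}$$

This increases with $\gamma$ and equals $2-2\ln2>0$ at $\gamma=-\frac12$. At large $|\nu|$ the function $|\chi|$ grows logarithmically, so $H/\chi$ decreases exponentially.

Let $t=\ln Q^2$, and let $\gamma$ act as $\partial_t$. Eqs. (4) and (15) give

$$\partial_tF_2=\frac{\alpha_se_\Sigma^2}{3\pi}\,\gamma\chi(\gamma)\;xG,\qquad F_L=\frac{\alpha_se_\Sigma^2}{3\pi}\,\frac{2\gamma(1-\gamma)\chi(\gamma)}{2+3\gamma-3\gamma^2}\;xG. \tag{17}$$

Both coefficient functions are independent of the target and equal to one at $\gamma=0$, where the first relation is that of Prytz [19].

We now apply the functional (15) to the evolution equation (8). In the first term the BFKL eigenvalue cancels the factor $1/\chi$, leaving the structure function (4) built from $\sigma_{in}$. The second term is bounded by (5) and (12), for any $\delta<\frac12$. We obtain our main result,

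$$\boxed{\;\frac{\partial\,xG(x,Q^2)}{\partial\ln(1/x)}=\frac{3N_c}{e_\Sigma^2}\,\Big[F_2(x,Q^2)-F_2^D(x,Q^2)\Big]+{\cal E},\qquad|{\cal E}|\le C_\delta N_c^2\,M(Y)\,Q^{-2\delta}\;} \tag{18}$$

where $C_\delta$ is a pure number. It holds at all $x\le x_0$ and all $Q^2$, for every target which obeys (9) at $x_0$. The coupling and the nuclear radius do not appear in the leading term.

To judge the remainder, take a target of radius $R$ with $\sigma_D\sim\pi R^2\min[1,(rQ_s)^{2+2\delta}]$, where $Q_s$ is the saturation scale. Then $F_2^D\sim\pi R^2Q_s^2$ and $M\sim\pi R^2Q_s^{2+2\delta}$. Thus ${\cal E}$ is suppressed by $(Q_s^2/Q^2)^\delta$ relative to the diffractive term, which is itself of leading twist.

The function (15) is a collinear gluon distribution in the usual sense. Differentiating (18) in $t$, and using (17) together with the scaling of $F_2^D$, we find

$$\partial_Y\partial_t\,xG=\bar\alpha_s\,\gamma\chi(\gamma)\,xG+O(MQ^{-2\delta}). \tag{19}$$

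This equation is linear and is the same for all targets. Its solutions $x^{-\omega}Q^{2\gamma}$ obey $\omega=\bar\alpha_s\chi(\gamma)$, the known leading logarithmic anomalous dimension [20]. At leading twist the high density effects therefore leave the $Q^2$ evolution untouched, and act on the relation between the quark and gluon inputs.

Other schemes differ from (15) by target independent factors. In the $\overline{\rm MS}$ scheme the coefficient $\gamma\chi$ of $\partial_tF_2$ in (17) is replaced by a known function $1+\frac{13}6\gamma+\dots$ [20]. To first order in $\gamma$ this is a change of scale, $xG(x,Q^2)=xG^{\overline{\rm MS}}(x,e^{13/6}Q^2)$.

The result can also be stated with no parton distribution at all. Applying the functional $h=\gamma H$ to (8) and using (16), we get for any $\delta<1$

$$\partial_Y\partial_tF_2=\bar\alpha_s\left\{F_2^{in}(t)+\int_0^\infty ds\,\frac{\dot F_2^{in}(t+s)+\dot F_2^{in}(t-s)-2\dot F_2^{in}(t)}{e^s-1}\right\}+O(MQ^{-2\delta}), \tag{20}$$

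where the dot stands for $\partial_t$. The only nonlinear ingredient of this equation is the diffractive structure function contained in $F_2^{in}$.

Dropping the power correction and integrating (18) for $N_c=3$, we arrive at the improved nuclear gluon distribution

$$xG_A(x,Q^2)=xG_A(x_0,Q^2)+\frac9{e_\Sigma^2}\int_x^{x_0}\frac{dx'}{x'}\,\Big[F_2^A(x',Q^2)-F_2^{D,A}(x',Q^2)\Big]. \tag{21}$$

The first term can be taken from a global analysis, converted to the scheme (15), and it carries the antishadowing and EMC effects. The integrand is non-negative, so the distribution stays positive, and no Born term has to be subtracted. Read in the opposite direction, (18) gives the nuclear sea from the gluon and the diffractive structure function.

The formulas of Ref. [2] are a limit of this result. In the DLA only the pole of $H$ is kept, so that

$$F_2\simeq\frac{e_\Sigma^2}{\pi^4}\int_{r>2/Q}\frac{d^2r}{r^4}\,\sigma(r).$$

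We insert (14) with $\kappa=\kappa_q\,e^{-b^2/R_A^2}$ and set $r=2r_t$. The integral in (21) becomes

$$\frac{2R_A^2}{\pi^2}\int_x^{x_0}\frac{dx'}{x'}\int_{r_t>1/Q}\frac{d^2r_t}{\pi r_t^4}\,\{C+\ln\kappa_G+E_1(\kappa_G)\},\qquad\kappa_G=\tfrac94\kappa_q, \tag{22}$$

where $C$ is the Euler constant and $E_1$ the exponential integral. Apart from the infrared cutoff used there, this is the Glauber-Mueller term of Ref. [2], including its normalization.

We turn to the ratios $R_G=xG_A/(A\,xG_N)$ and $R_F=F_2^A/(AF_2^N)$, in the region where ${\cal E}$ is negligible and the distributions are positive. For each target we introduce the diffractive fraction $D=F_2^D/F_2$ and the slope $\lambda=\partial_Y\ln xG$. Dividing (18) for the nucleus by (18) for the nucleon gives

$$\frac{R_G}{R_F}=\frac{\lambda_N}{\lambda_A}\;\frac{1-D_A}{1-D_N}. \tag{23}$$

Since $\partial_YR_G=(\lambda_A-\lambda_N)R_G$, this is equivalent to

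$$\frac{\partial R_G}{\partial\ln(1/x)}=\lambda_N\left[\frac{1-D_A}{1-D_N}\,R_F-R_G\right]. \tag{24}$$

These equations give the precise conditions for the two predictions of Ref. [2].

The first prediction is the nonsaturation of the ratios. By (24), the gluon ratio falls toward small $x$ if and only if

$$R_G>\frac{1-D_A}{1-D_N}\,R_F, \tag{25}$$

and it is flat exactly when the two sides are equal. In particular, the EKS pattern of equal and $x$ independent ratios requires $D_A=D_N$. Any nuclear enhancement of diffraction, such as that found in the saturation models [21], is incompatible with this pattern.

The second prediction is $R_G\ll R_F$. Eq. (25) shows that the first prediction limits the second, since a falling gluon ratio must exceed $(1-D_A)R_F$. For a purely absorptive amplitude $0\le T\le1$, as in the BK equation, $T^2\le T$ gives the Pumplin bound $D_A\le\frac12$ [22]. For the Gaussian fields (14), $\sigma_{in}\ge\frac49\sigma$ gives $D_A\le\frac59$. In both cases

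$$R_G>\tfrac49\,R_F\qquad\text{wherever }R_G\text{ falls with }1/x. \tag{26}$$

The ordering of the two ratios is not fixed either. By (23), the gluons are more shadowed than the quarks if and only if $\lambda_A/\lambda_N>(1-D_A)/(1-D_N)$. Once the high density slows the nuclear gluon below this limit, the ordering is reversed and $R_F<R_G$.

A third consequence separates the mechanisms of shadowing. If $R_G\le R_F$ and $R_G$ is falling, then (25) forces $D_A>D_N$. The leading twist approach predicts stronger shadowing for gluons than for quarks [7], together with a diffractive fraction about 0.5 to 1 times that of the proton [23]. According to (23), these two features can coexist only where $R_G$ rises toward small $x$. A joint measurement of $F_2$, $F_L$ and low mass diffraction thus tests whether shadowing follows the high energy evolution, whatever its initial condition.

A comment on the accuracy is needed. Our results are derived for massless quarks in the eikonal, leading logarithmic approximation. Corrections of relative order $\alpha_s$ are not included, and they may be sizeable at EIC energies. The constant in (12) is not small, so (18) fixes the order of the power correction but does not give a practical error band, and it is not informative for $Q\lesssim Q_s$. Also, $F_2^D$ includes the break-up of the target. If only its coherent part is used, (18) becomes an upper bound on the gluon slope, since $\langle|T|^2\rangle\ge|\langle T\rangle|^2$.

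We close with the momentum sum rule. Exchanging the order of the integrations in (21) gives

$$\int_0^{x_0}dx\;xG_A(x,Q^2)=x_0\,\big[xG_A\big]_{x=x_0}+\frac9{e_\Sigma^2}\int_0^{x_0}dx\,\big[F_2^A-F_2^{D,A}\big]. \tag{27}$$

The momentum of the improved gluons below $x_0$ is therefore known explicitly. The sum rule becomes one linear condition on the distributions at $x\ge x_0$. It can be imposed exactly at the input scale, where it determines the amount of gluon antishadowing, and the DGLAP evolution then preserves it.

## 4 Conclusions

In this paper we have shown that, in the leading logarithmic evolution, the small $x$ slope of the gluon distribution equals $3N_c/\sum_fe_f^2$ times the non-diffractive structure function, up to a bounded power correction. The relation includes all rescatterings and holds at finite $N_c$ for any nucleus. It replaces the Glauber-Mueller model of the high density effects by a measurable quantity and yields a positive distribution on which the momentum sum rule can be imposed exactly.

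The gluon and quark ratios, which the global analyses treat as independent, are connected by the diffractive fractions through Eq. (23). This gives a criterion for the nonsaturation of the gluon ratio and limits how far that ratio can drop below the quark one. The extension to next-to-leading accuracy and a numerical analysis remain to be done. With them, the gluon shadowing observed at the LHC and the inclusive and diffractive measurements of the EIC could be combined into a direct test of the high density dynamics.
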